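\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Zt}{\mathbf Z_2}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{The number of cycles of Bott-Samelson type\\ in a taut submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Bott and Samelson (\cite{BS}) represented the $\Zt$-homology of the orbits of
isotropy representations of symmetric spaces by iterated sphere bundles, one
for each critical point of a distance function. These cycles also yield an
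estimate. The cycle belonging to the maximum is mapped onto the orbit with
degree one, so the $k$th Betti number $\beta_k$ of an $n$-dimensional orbit is
at most $\binom nk$. The same estimate can be read off from the later
constructions for proper Dupin hypersurfaces (\cite{Th}), isoparametric
submanifolds (\cite{HPT}) and weakly isoparametric submanifolds (\cite{Te}).
In all these cases the focal points keep their multiplicities when a normal
vector is moved along a curvature surface.

Gorodski and Thorbergsson found three taut representations for which this
fails: along certain circles the focal points run into each other, or
\emph{collapse}. In~\cite{GT1} they obtained cycles for the orbits of these
representations by cutting and pasting at finitely many points of a circle.
They asked for cycles in an arbitrary taut submanifold, and they proposed
$\binom nk$ as a bound for the number of $k$-dimensional ones, at least for
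some class of taut submanifolds. Wiesendorf (\cite{W1}) answered the first
question by showing that certain singular spaces of broken geodesics always
serve as cycles. He determined their top cohomology only, which does not bound
their number. He has recently shown that there are finitely many taut manifolds
in each dimension (\cite{W2}), so the Betti numbers are bounded by an
unspecified constant. We know of no bound degree by degree for general taut
submanifolds with collapsing focal points.

In this paper we prove the proposed bound under a local condition on the
collapsing. Suppose that focal points of multiplicities $m_1,\ldots,m_r$
collapse into one, and let $N$ be the curvature surface of the resulting focal
point. We compare $N$ with $S^{m_1}\times\cdots\times S^{m_r}$. If every such
$N$ has Abelian fundamental group and the Betti numbers of this product in all
degrees less than $d$, then
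\[ \beta_k\leq\binom nk\qquad\mbox{for $k\leq d$ and for $k\geq n-d$,} \]
see Theorem~\ref{thm:main}, which gives a finer bound in terms of the
multiplicities. For $d=1$ no hypothesis is needed. If every such $N$ is the
corresponding product of spheres, the bound holds in all degrees. This extends
the double collapse of~\cite{GT1} to arbitrary taut submanifolds: any number of
focal points may collapse at once, along curvature surfaces of any dimension
and at any number of steps of the construction. Neither homogeneity nor
transversality is assumed, and the bound is attained. In the appendix we verify
the bound in all degrees for all orbits of all taut representations, reducible
or not.

We work with Wiesendorf's spaces, and we take from~\cite{W1} the idea of
studying them through Leray sheaves. The new point is to control these sheaves
below the top degree. No cutting or pasting is done. Instead we show that the
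cohomology of the fibers does not change when one passes through a collapse.
This has to be proved with twisted coefficients, since the later steps of the
construction have monodromy along the earlier ones.

We do not prove the conjecture of~\cite{GT1} in full. For a general taut
submanifold the degrees $d<k<n-d$ remain open.

\section{The spaces of broken segments}\label{sec:segments}

Let $M$ be a compact connected $n$-dimensional submanifold of a Euclidean space
$V$. We assume that $M$ is \emph{taut}, that is, every function
$L_q(p)=|q-p|^2$ which is a Morse function on $M$ is perfect over $\Zt$. We use
sheaf cohomology, in particular the Leray spectral sequence and proper base
change (see~\cite{Br}). Let $F$ be the algebraic closure of $\Zt$ and put
$\beta_k(X)=\dim H^k(X,F)$. For a manifold this is the usual $\Zt$-Betti
number. A \emph{local system} is a locally constant sheaf of finite dimensional
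$F$-vector spaces. We often denote a sheaf and its pull-backs by the same
letter.

Let $\pi:\Lambda\to M$ be the unit normal bundle. For $x\in\Lambda$ let $A_x$
be the Weingarten operator and put $e(x,t)=\pi(x)+tx$. A number $t>0$ is a
\emph{focal distance} of $x$ of multiplicity $\mu$ if $1/t$ is an eigenvalue of
$A_x$ of multiplicity $\mu$. Let $i(x,t)$ be the number of focal distances in
$(0,t)$, counted with multiplicities. This is the index of $L_{e(x,t)}$ at
$\pi(x)$. For a focal distance $t$, the \emph{curvature surface} $N(x,t)$ is
the connected component of $x$ in
\[ \{y\in\Lambda: e(y,t)=e(x,t)\}. \]
We call $x$ \emph{regular} if the number of distinct eigenvalues of the
Weingarten operator is constant near $x$. The regular normals are open and
dense in $\Lambda$. We need three known facts.

\begin{itemize}
\item[(F1)] If $t$ has multiplicity $\mu$, then $N(x,t)$ is a closed manifold
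of dimension $\mu$, and $\pi$ maps it diffeomorphically onto a nondegenerate
critical manifold of $L_{e(x,t)}$ (\cite{Oz}). In particular, $t$ is a focal
distance of multiplicity $\mu$ of every $y\in N(x,t)$, and $i(y,t)=i(x,t)$.
\item[(F2)] $M$ is real analytic (\cite{Chi}; see also Theorem~A
in~\cite{W2}).
\item[(F3)] If $x$ is regular, then $N(x,t)$ is a sphere. Indeed,
$\pi(N(x,t))$ is a piece of a round sphere near $\pi(x)$ (\cite{Pi}), and it is
compact, connected and analytic.
\end{itemize}

Fix $0\leq a<b$ and suppose that $b$ is not a focal distance of $x$. A
\emph{broken segment} from $x$ is given by numbers
$b=t_0>t_1>\cdots>t_l>t_{l+1}=a$ and normals $x_0=x,x_1,\ldots,x_l$ such that,
for $1\leq j\leq l$, the number $t_j$ is a focal distance of $x_{j-1}$ and
$x_j\in N(x_{j-1},t_j)$. By (F1) the index drops at each $t_j$, so $l\leq n$.
We identify the broken segment with the polygon
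\[ c:[a,b]\to V,\qquad c(t)=e(x_j,t)\quad\mbox{for $t_{j+1}\leq t\leq t_j$,} \]
which has length $b-a$ and determines its \emph{end} $\epsilon(c)=x_l$. Let
$Z_a^b(x)$ be the space of these polygons with the uniform topology. It
contains the \emph{straight segment} $c_0(t)=e(x,t)$. We call $x$
\emph{admissible} for $(a,b)$ if, in addition, $a$ is not a focal distance of
any end.

\begin{lem}\label{lem:proper}
The admissible normals form an open set. Let $\cZ_a^b$ be the space of pairs
$(x,c)$ with $x$ admissible and $c\in Z_a^b(x)$. Then the projection
$\rho(x,c)=x$ is a proper map onto this open set, and
$\epsilon:\cZ_a^b\to\Lambda$ is continuous.
\end{lem}

\Pf Let $x$ be admissible, $x^\nu\to x$ and $c^\nu\in Z_a^b(x^\nu)$. After
passing to a subsequence, $l$ is constant, $t_j^\nu\to t_j$, $x_j^\nu\to x_j$,
and the sets $N(x_{j-1}^\nu,t_j^\nu)$ converge in the Hausdorff metric. Then
$t_j$ is a focal distance of $x_{j-1}$, and in particular $t_1<b$. The Hausdorff
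limit is connected and $e(\cdot,t_j)$ is constant on it, so
$x_j\in N(x_{j-1},t_j)$. Consecutive steps with equal $t_j$ take place in one
curvature surface and can be merged. If $t_j=a$ for some $j\leq l$, the first
such $j$ would give an end $x_{j-1}$ with focal distance $a$. This is excluded,
so $c^\nu$ converges to an element of $Z_a^b(x)$ with end $\lim x_l^\nu$. All
three assertions follow. \EPf

\medskip

Let $a<a'<b$ and let $x$ be admissible for both $(a,b)$ and $(a',b)$. Cutting
the polygons at $a'$ gives a homeomorphism
\setcounter{equation}{\value{thm}}\stepcounter{thm}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\begin{equation}\label{eqn:cut}
Z_a^b(x)\cong\{(c',c''):c'\in Z_{a'}^b(x),\ c''\in Z_a^{a'}(\epsilon(c'))\},
\end{equation}
and likewise for the whole family near $x$. If $t$ is the largest focal
distance of $x$ in $(a,b)$, of multiplicity $\mu$, and $a'$ is slightly smaller
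than $t$, then (F1) shows that $\epsilon$ identifies $Z_{a'}^b(x)$ with
$N(x,t)$. We thus obtain a map
\setcounter{equation}{\value{thm}}\stepcounter{thm}
\begin{equation}\label{eqn:first}
Z_a^b(x)\to N(x,t)\qquad\mbox{with fibers $Z_a^{a'}(y)$.}
\end{equation}
In general this is not a fiber bundle.

We call $\delta=i(x,b)-i(x,a)$ the \emph{drop} of $x$. It is locally constant
on the admissible set. Each $y\in N(x,t)$ is an end, so $i(y,a)$ is constant on
$N(x,t)$, and the fibers of~(\ref{eqn:first}) have drop $\delta-\mu$. It
follows by induction that $Z_a^b(x)$ is connected and that its cohomology with
coefficients in any sheaf vanishes in degrees greater than $\delta$.

Suppose now that $x$ is regular. Near $x$ the focal distances in $(a,b)$ are
smooth functions with disjoint ranges, and the curvature surfaces are the
leaves of smooth foliations. Repeated use of~(\ref{eqn:first}) shows that the
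broken segments close to $c_0$ are obtained by moving from $x$ to a nearby
point in its leaf of the first foliation, from there to a nearby point in the
leaf of the second one, and so on. They form a manifold of dimension $\delta$
on which $\pi\circ\epsilon$ is smooth. At $c_0$ the differential of
$\pi\circ\epsilon$ is an isomorphism onto the sum of the corresponding
eigenspaces of $A_x$.

For $a=0$ we have $\pi(\epsilon(c))=c(0)$, and this point is strictly closer to
$q=e(x,b)$ than $\pi(x)$ is, unless $c=c_0$. The map $Z_0^b(x)\to M$ is the
cycle which~\cite{W1} attaches to the critical point $\pi(x)$ of $L_q$.

\section{The collapsing of focal points}\label{sec:collapse}

Let $t$ be a focal distance of $x$. For $x'$ near $x$, the eigenvalues of
$A_{x'}$ near $1/t$ are the roots of a polynomial which, by (F2), depends
analytically on $x'$. Their multiplicities $m_1,\ldots,m_r$ are therefore the
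same, up to order, for all regular $x'$ near $x$. We say that focal points of
multiplicities $m_1,\ldots,m_r$ \emph{collapse} at $(x,t)$.

If the fundamental group of $N(x,t)$ is not Abelian, put $d(x,t)=1$. Otherwise
let $d(x,t)$ be the smallest $j$ such that
\[ \beta_j(N(x,t))\neq\beta_j(S^{m_1}\times\cdots\times S^{m_r}), \]
and put $d(x,t)=\infty$ if there is no such $j$. We always have $d(x,t)\geq1$,
and $d(x,t)=\infty$ for regular $x$ by (F3). An open set $O\subset\Lambda$ is
called \emph{saturated} if it contains all curvature surfaces through its
points. For such a set we define
\[ d(O)=\inf\{d(x,t):\mbox{$x\in O$, $t$ a focal distance of $x$}\}. \]

The next lemma compares a curvature surface with the spaces of broken segments
into which it dissolves. It rests on the usual reduction of a function to a
nondegenerate critical manifold, which was applied to taut submanifolds
in~\cite{Chi}.

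\begin{lem}\label{lem:reduction}
Let $t$ be a focal distance of $x$ of multiplicity $\mu$ and let $N=N(x,t)$.
There is a smooth retraction $\phi$ of a neighborhood of $N$ onto $N$ with the
following property. Let $a<t<b$ be close to $t$, and let $x'$ be close to $x$.
Then $x'$ is admissible with drop $\mu$, the map
$f=\phi\circ\epsilon:Z_a^b(x')\to N$ is defined, and:
\begin{itemize}
\item[(a)] if $x'$ has only one focal distance in $(a,b)$, then $f$ is a
homeomorphism;
\item[(b)] if $x'$ is regular, then $f^{-1}(f(c_0))=\{c_0\}$ and $f$ is a local
homeomorphism at $c_0$.
\end{itemize}
\end{lem}

\Pf Put $q_0=e(x,t)$ and let $\pr:T\to\pi(N)$ be a tubular neighborhood in $M$.
By (F1) and the implicit function theorem we can choose $T$ and a ball $B_0$
around $q_0$, disjoint from $T$, such that for $q\in B_0$ the restriction of
$L_q$ to each fiber $\pr^{-1}(u)$ has exactly one critical point $\sigma(q,u)$.
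This point is nondegenerate and depends smoothly on $(q,u)$. Put
\[ \ell(q,u)=|q-\sigma(q,u)|. \]
Since $\sigma(q,u)$ is critical in its fiber, the gradient of $\ell$ with
respect to $q$ is the unit vector in the direction of $q-\sigma(q,u)$. Hence
$\ell(\cdot,u)$ is $1$-Lipschitz on $B_0$. Moreover, if $\pi(y)\in T$, $s>0$
and $q=e(y,s)\in B_0$, then $\pi(y)$ is a critical point of $L_q$, so that
\setcounter{equation}{\value{thm}}\stepcounter{thm}
\begin{equation}\label{eqn:ell}
\pi(y)=\sigma(q,u)\quad\mbox{and}\quad\ell(q,u)=s,\qquad
\mbox{where $u=\pr(\pi(y))$.}
\end{equation}

Define $\phi=(\pi|_N)^{-1}\circ\pr\circ\pi$. For $a$ and $b$ close to $t$ the
normal $x$ is admissible and its set of ends is $N$. By Lemma~\ref{lem:proper},
every $x'$ close to $x$ is admissible, has its ends close to $N$, and has its
polygons in $B_0$.

In case (a), $Z_a^b(x')$ is a curvature surface of dimension $\mu$. The map $f$
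is injective on it by~(\ref{eqn:ell}), and hence a homeomorphism by invariance
of domain.

In case (b), suppose that $f(c)=f(c_0)$ and put $u=\pi(f(c_0))$. We
apply~(\ref{eqn:ell}) to $c(b)=e(x',b)$ and to $c(a)=e(\epsilon(c),a)$, and
obtain
\[ b-a=\ell(c(b),u)-\ell(c(a),u)\leq|c(b)-c(a)|. \]
Since $c$ has length $b-a$, it is straight. Finally, the sum of the eigenspaces
of $A_{x'}$ belonging to the focal distances in $(a,b)$ is close to the tangent
space of $\pi(N)$ at $\pi(x)$. Hence $f$ is a local diffeomorphism at $c_0$.
\EPf

\begin{lem}\label{lem:m}
Let $m$ be the smallest multiplicity of an eigenvalue of a Weingarten operator
$A_x$, $x\in\Lambda$. Then $d(\Lambda)\geq m$.
\end{lem}

\Pf We keep the notation of the previous proof. Let $q$ be a point close to
$q_0$ which is not focal. Then $\ell(q,\cdot)$ is a Morse function on $\pi(N)$
whose critical points correspond to the critical points $\pi(y)$ of $L_q$ in
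$T$. If $q=e(y,s)$, the index of $\ell(q,\cdot)$ is $i(y,s)-i(x,t)$, because the
Hessian along the fibers of $\pr$ has index $i(x,t)$. This difference is the
sum of the multiplicities of those focal distances of $y$ which are close to
$t$ and smaller than $s$. It is therefore zero or at least $m$. Hence $N$ is
$(m-1)$-connected, and so is $S^{m_1}\times\cdots\times S^{m_r}$. \EPf

\section{The number of cycles}\label{sec:count}

We call a sheaf \emph{separated} if the support of each local section is open.
A section of such a sheaf over a connected set is determined by any one of its
germs. Local systems are separated, and so are subsheaves, pull-backs and
extensions of separated sheaves. The same holds for the direct image under a
proper map with connected fibers, since the support of a section is then a
union of fibers. Finally, a morphism from a local system to a separated sheaf
on a manifold has locally constant kernel and image, and a separated cokernel.
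The reason is that sections over a connected set which are linearly independent
at one point are so at every point.

Part (b) of the following proposition is essentially the existence of the
fundamental class in~\cite{W1}. We prove it again because it takes part in the
induction.

\begin{prop}\label{prop:sheaves}
Let $O\subset\Lambda$ be open and saturated, and put $d=d(O)$. Let
$U\subset O$ be an open set of normals which are admissible for $(a,b)$ with
drop $\delta$. Let $\cL$ be a local system on an open subset of $\Lambda$
containing all their ends, and consider the sheaves
$\cH^j(\cL)=R^j\rho_*\epsilon^*\cL$ on $U$, whose stalks are
$H^j(Z_a^b(x),\cL)$. Then:
\begin{itemize}
\item[(a)] $\cH^j(\cL)$ is a local system for $j<d$, and it is separated for
$j=d$;
\item[(b)] $\cH^\delta(F)$ is constant of rank one.
\end{itemize}
\end{prop}

\Pf We use induction on $\delta$, the case $\delta=0$ being clear. The sheaf
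$\cH^\delta(F)$ is obtained from a sheaf of $\Zt$-vector spaces by extending
scalars, so it is constant as soon as it is locally constant of rank one. The
assertions are therefore local.

\bigskip
\textsc{Step 1: several focal distances}
\bigskip

Suppose that the largest focal distance of $x$ in $(a,b)$ has multiplicity
$\mu<\delta$. Choose $a'$ slightly below it and use~(\ref{eqn:cut}) near $x$.
The upper family $\rho':\cZ_{a'}^b\to\Lambda$ has drop $\mu$, and the lower
family $\cZ_a^{a'}$ has drop $\delta-\mu$. The ends of the upper family lie in
$O$, so the induction hypothesis applies to both. Let $\cG^q$ be the Leray
sheaves of the lower family with coefficients $\cL$, and let $\epsilon'$ be the
end map of the upper family. Proper base change gives a spectral sequence of
sheaves near $x$,
\[ E_2^{p,q}=R^p\rho'_*\epsilon'^*\cG^q\Longrightarrow\cH^{p+q}(\cL). \]
For $q<d$ the sheaf $\cG^q$ is a local system. Hence $E_2^{p,q}$ is a local
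system if $p+q<d$, and it is separated if $p+q=d$ and $q<d$. The term
$E_2^{0,d}$ is separated because $\cG^d$ is separated and $\rho'$ has connected
fibers. By the remarks preceding the proposition, these properties pass to all
later pages and to the limit. This proves (a) near $x$.

For $\cL=F$, the terms with $p>\mu$ or $q>\delta-\mu$ vanish and
$\cG^{\delta-\mu}\cong F$. Thus $\cH^\delta(F)\cong R^\mu\rho'_*F$, which
proves (b) near $x$.

\bigskip
\textsc{Step 2: regular normals}
\bigskip

We now collect some consequences of the induction hypothesis for a regular
$x\in U$. Let $t_1>\cdots>t_s$ be its focal distances in $(a,b)$, let
$m_1,\ldots,m_s$ be their multiplicities, and let $C_i=N(x,t_i)$ be the
corresponding spheres. Put $b_0=b$, choose $b_i$ slightly below $t_i$, and put
$Y_i=Z_a^{b_i}(x)$. Then $Y_s$ is a point, and~(\ref{eqn:first}) gives maps
$\rho_i:Y_{i-1}\to C_i$ whose fiber over $x$ is $Y_i$. The sheaves
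$R^q\rho_{i*}\cL$ are restrictions to $C_i$ of the Leray sheaves of a family
with drop less than $\delta$. They are therefore local systems for $q<d$ and
separated for $q=d$.

A local system on $C_i$ has cohomology only in degrees $0$ and $m_i$, and in
each of these the dimension is at most its rank. The Leray spectral sequence
thus gives, for $j\leq d$,
\setcounter{equation}{\value{thm}}\stepcounter{thm}
\begin{equation}\label{eqn:double}
\begin{split}
\beta_j(Y_{i-1})&\leq\dim H^0(C_i,R^j\rho_{i*}F)+\beta_{j-m_i}(Y_i)\\
&\leq\beta_j(Y_i)+\beta_{j-m_i}(Y_i),
\end{split}
\end{equation}
and consequently
\setcounter{equation}{\value{thm}}\stepcounter{thm}
\begin{equation}\label{eqn:bound}
\beta_j(Y_i)\leq\beta_j(S^{m_{i+1}}\times\cdots\times S^{m_s}).
\end{equation}

Recall that $Y_0$ is a manifold near $c_0$. We claim that for a small open ball
$B$ around $c_0$ the map $H_c^\delta(B,F)\to H^\delta(Y_0,F)$ is an isomorphism
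of one-dimensional spaces. The choice of $B$ does not matter, so we may take it
to be a product over a ball $B_1\subset C_1$, with each fiber a ball around the
straight segment in the corresponding fiber of $\rho_1$. By induction on $s$,
the natural morphism
\[ R^{\delta-m_1}(\rho_1|_B)_!F\to R^{\delta-m_1}\rho_{1*}F\cong F \]
is an isomorphism over $B_1$. Our map is thus identified with
$H_c^{m_1}(B_1,F)\to H^{m_1}(C_1,F)$, and the claim follows. We deduce:

\begin{itemize}
\item[$(*)$] \emph{Let $f$ be a continuous map from $Y_0$ to a closed connected
manifold $P$ of dimension $\delta$. Suppose that $f^{-1}(f(c_0))=\{c_0\}$ and
that $f$ is a local homeomorphism at $c_0$. Then, for every local system
$\cL_0$ on $P$, the map $f^*:H^j(P,\cL_0)\to H^j(Y_0,\cL_0)$ is injective for
all $j$ and bijective for $j=0$. For $\cL_0=F$ it is also bijective for
$j=\delta$.}
\end{itemize}

The last assertion follows by applying the claim to the preimage of a small
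ball around $f(c_0)$. For injectivity, let $\alpha\in H^j(P,\cL_0)$ be nonzero.
Poincar\'e duality gives a class $\alpha'$ with coefficients in the dual local
system such that $\alpha\cup\alpha'\neq0$ in $H^\delta(P,F)$. Then
$f^*\alpha\cup f^*\alpha'\neq0$, so $f^*\alpha\neq0$.

For degree zero, note that a section of $\cL_0$ over $Y_0$ is a lift of $f$ to
a component $\tilde P$ of the \'etal\'e space of $\cL_0$. This is a finite
covering of $P$, because finitely generated linear groups over $F$ are finite.
The lift satisfies the same hypotheses as $f$, so it is nonzero on
$H^\delta(\tilde P,F)$ and therefore surjective. Hence $\tilde P$ has only one
point over $f(c_0)$, and the section comes from $P$. This proves~$(*)$.

\bigskip
\textsc{Step 3: one focal distance}
\bigskip

It remains to treat a normal $x$ which has a single focal distance $t$ in
$(a,b)$, of multiplicity $\delta$. Put $N=N(x,t)$. By the proof of
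Lemma~\ref{lem:proper}, the broken segments from normals near $x$ break only
near $t$. We may therefore move $a$ and $b$ close to $t$ and apply
Lemma~\ref{lem:reduction}. Near $N$ we have $\cL\cong\phi^*\cL_0$, where
$\cL_0=\cL|_N$. Pulling back gives a morphism from the constant sheaf with
stalk $H^j(N,\cL_0)$ to $\cH^j(\cL)$. At $x'$ it is the map
\[ f^*:H^j(N,\cL_0)\to H^j(Z_a^b(x'),\cL_0). \]
We will show that, for all $x'$ near $x$ and all local systems $\cL_0$ on $N$,
the map $f^*$ is injective for all $j$, bijective for $j<d$, and bijective for
$j=\delta$ if $\cL_0=F$. This gives (b) and the first half of (a) near $x$.
Since $f^*$ is bijective at $x$ itself, it also shows that a nonzero germ of
$\cH^d(\cL)$ at $x$ stays nonzero near $x$. That completes the induction.

If $x'$ has only one focal distance in $(a,b)$, then $f$ is a homeomorphism.
Otherwise Step~1 applies near $x'$. The assertions of bijectivity then concern
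morphisms of local systems, so it suffices to check them at regular normals.
Injectivity follows from bijectivity in degree $\delta$ by Poincar\'e duality,
as in Step~2. We may thus assume that $x'$ is regular, and we use the notation
of Step~2 for $x'$. By Lemma~\ref{lem:reduction}(b), $f$ satisfies the
hypotheses of~$(*)$. All that is left to prove is bijectivity for $0<j<d$. So
let $d\geq2$.

The numbers $m_1,\ldots,m_s$ are the multiplicities which collapse at $(x,t)$.
By the definition of $d$, by~$(*)$ and by~(\ref{eqn:bound}) we have, for $j<d$,
\[ \beta_j(S^{m_1}\times\cdots\times S^{m_s})=\beta_j(N)\leq\beta_j(Y_0)
\leq\beta_j(S^{m_1}\times\cdots\times S^{m_s}). \]
This settles the case $\cL_0=F$. It also forces equality in~(\ref{eqn:double})
and~(\ref{eqn:bound}) for $j<d$, successively for all $i$. Equality in the
second line of~(\ref{eqn:double}) means that
\setcounter{equation}{\value{thm}}\stepcounter{thm}
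\begin{equation}\label{eqn:constant}
\mbox{$R^q\rho_{i*}F$ is a constant sheaf on $C_i$ for all $i$ and all $q<d$.}
\end{equation}

Next let $\cL_0=\chi$ be a nonconstant local system of rank one. By~$(*)$ we
have $H^0(Y_0,\chi)=0$, whereas $H^0(Y_s,\chi)\neq0$. Choose $i$ such that
\[ H^0(Y_{i-1},\chi)=0\qquad\mbox{and}\qquad H^0(Y_i,\chi)\neq0. \]
Then $\chi'=\rho_{i*}\chi$ is a local system of rank one on $C_i$ without
nonzero global sections. Hence $C_i$ is a circle and $H^*(C_i,\chi')=0$. Since
the fibers of $\rho_i$ are connected, the natural morphism
$\rho_i^*\chi'\to\chi$ is an isomorphism. By~(\ref{eqn:constant}),
\[ R^q\rho_{i*}\chi\cong\chi'\otimes R^q\rho_{i*}F \]
is a sum of copies of $\chi'$ for $q<d$. It follows that
$H^j(Y_{i-1},\chi)=0$ for $j<d$. If $i>1$, the local systems
$R^q\rho_{i-1\,*}\chi$ with $q<d$ now have zero stalk at $x'$. They therefore
vanish, and $H^j(Y_{i-2},\chi)=0$ for $j<d$. Continuing in this way we reach
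$H^j(Y_0,\chi)=0$ for $j<d$. As $f^*$ is injective, it is bijective in these
degrees.

Finally, the fundamental group of $N$ is Abelian, because $d\geq2$. Since $F$ is
algebraically closed, every local system on $N$ has a filtration with quotients
of rank one. The five lemma, together with injectivity in degree $d$, gives the
assertion for all $\cL_0$. \EPf

\medskip

We can now bound the number of cycles.

\begin{thm}\label{thm:main}
Let $M$ be a compact connected taut submanifold of dimension $n$. Let
$O\subset\Lambda$ be an open saturated set containing a regular normal $x$ for
which $A_x$ is positive definite; one can always take $O=\Lambda$. Put
$d=d(O)$, and let $m_1,\ldots,m_g$ be the multiplicities of the eigenvalues of
$A_x$. Then
\[ \beta_k(M)\leq\beta_k(S^{m_1}\times\cdots\times S^{m_g})\leq\binom nk \]
for all $k\leq d$ and all $k\geq n-d$.
\end{thm}

\Pf The Weingarten operator is positive definite at a maximum of $L_q$, in the
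direction of $q$, and regular normals are dense. This justifies the choice
$O=\Lambda$.

Let $b$ be larger than all focal distances of $x$ and let $a=0$, so that the
drop is $n$. By the end of Section~\ref{sec:segments}, the map
$\pi\circ\epsilon:Z_0^b(x)\to M$ satisfies the hypotheses of~$(*)$. Hence
$\beta_k(M)\leq\beta_k(Z_0^b(x))$, and~(\ref{eqn:bound}) gives the first
inequality for $k\leq d$. Poincar\'e duality gives it for $k\geq n-d$. The
second inequality holds because the coefficients of $1+z^m$ are at most those
of $(1+z)^m$. \EPf

\begin{cor}\label{cor:main}
Let $M$ be a compact connected taut submanifold of dimension~$n$.
\begin{itemize}
\item[(a)] We have $\beta_1(M)\leq n$. More generally, $\beta_m(M)\leq n/m$ for
$m$ as in Lemma~\ref{lem:m}.
\item[(b)] Let $O$ be as in Theorem~\ref{thm:main}. Suppose that, whenever
focal points of multiplicities $m_1,\ldots,m_r$ collapse at a normal in $O$,
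the curvature surface is homotopy equivalent to
$S^{m_1}\times\cdots\times S^{m_r}$. Then $\beta_k(M)\leq\binom nk$ for all $k$.
\end{itemize}
\end{cor}

\Pf Part (a) follows from the theorem and Lemma~\ref{lem:m}. In part (b) we
have $d(O)=\infty$. \EPf

\medskip

Products of spheres show that these bounds are sharp. Equality also occurs when
collapsing cannot be avoided. Let $M$ be a thin tube around a product of
$r\geq2$ round circles in $\mathbf R^{2r}$, which is taut by~\cite{Pi}. Its
curvature surfaces are the normal spheres $S^{r-1}$ and tori, and a
$j$-dimensional torus belongs to a collapse of $j$ simple focal points. Thus
$d(\Lambda)=\infty$. Any set $O$ as in the theorem contains the inward normals
along a whole normal sphere, and at one of these $r$ focal points collapse. The
Poincar\'e polynomial $(1+z)^r(1+z^{r-1})$ of $M$ is exactly the bound given by
the multiplicities.

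\bigskip
\noindent\textbf{Questions } 1.~Is $\beta_2(M)\leq\binom n2$ for every taut
submanifold? The simplest collapses with $d(x,t)=1$ have as curvature surface
the real projective plane or the flag manifold of $\mathbf R^3$. At these the
rank of $\cH^1(F)$ jumps, and our argument stops in degree one.

\noindent 2.~If $d(O)=\infty$, can the spaces $Z_0^b(x)$ be replaced by smooth
iterated sphere bundles?

\appendix
\section*{Appendix: The orbits of taut representations}
\setcounter{section}{1}
\setcounter{thm}{0}
\renewcommand{\thesection}{\Alph{section}}

The triple collapse in the third representation of~\cite{GT1} is not covered by
Corollary~\ref{cor:main}(b). In this appendix we show by a direct count that
the bound nevertheless holds for all taut representations. We write $P_X(z)$
for the Poincar\'e polynomial over $\Zt$, and we compare polynomials
coefficient by coefficient.

We use two results from~\cite{GT2}, in the form stated as Theorem~2 and
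Proposition~1 in~\cite{Go}. Let $G$ be a compact connected Lie group. First, a
taut irreducible representation of $G$ is either orbit equivalent to the
isotropy representation of a symmetric space, or it is one of the three
representations treated in~\cite{GT1}. Second, if $V_1\oplus V_2$ is a taut
representation and $v_1\in V_1$, then $G_{v_1}$ acts on $V_2$ with connected
taut orbits, and
\[ P_{G(v_1,v_2)}=P_{Gv_1}\,P_{G_{v_1}v_2}\qquad\mbox{for all $v_2\in V_2$.} \]

\begin{thm}
Every $n$-dimensional orbit $M$ of a taut representation of a compact connected
Lie group satisfies $\beta_k(M)\leq\binom nk$ for all $k$.
\end{thm}

\Pf We have to show that $P_M\leq(1+z)^n$. If the representation is reducible,
we use the product formula and induction on the dimension of the
representation, applied to $G$ on $V_1$ and to the identity component of
$G_{v_1}$ on $V_2$. For isotropy representations of symmetric spaces the
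inequality follows from~\cite{BS}, as explained in the introduction.

For the three remaining representations we use the description in Section~3
of~\cite{GT1}. The fixed point set of a principal isotropy group in the unit
sphere is a sphere $S^3$. It carries a Hopf fibration $\eta:S^3\to S^2$, and
the orbit space is the quotient of $S^2$ by a finite reflection group $D$. Each
mirror $C$ of $D$ has a multiplicity $m_C$. The sum $\Sigma$ of these
multiplicities is $14$ for the first representation, which has dimension $32$,
and it is $4l-2$ for the other two when they have dimension $8l$. The principal
orbits have codimension three, hence dimension $2\Sigma+1$. The dimension $n$
of $M=Gp$, for $p\in S^3$, is smaller than this by the sum of the
multiplicities of the mirrors through $\eta(p)$. Thus $n\geq\Sigma+1$.

Let $q\in S^3$ be generic. The critical points of $L_q$ on $M$ are those of its
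restriction to the Hopf circles over the orbit $D\eta(p)$. On the circle over
$\xi\in D\eta(p)$ there are two of them, the point $p_\xi$ nearest to $q$ and
its antipode $-p_\xi$. The geodesic from $p_\xi$ to $q$ has length less than
$\pi/2$ and projects to the minimizing arc from $\xi$ to $\eta(q)$. By the
description of the focal points in~\cite{GT1}, the index $\lambda(\xi)$ of
$p_\xi$ is the sum of the multiplicities of the mirrors which strictly separate
$\xi$ from $\eta(q)$. Each of the three groups contains minus the identity, so
$-p_\xi$ has index $n-\lambda(\xi)$.

The set of separating mirrors determines the chamber through which the arc
leaves $\xi$. It therefore determines $\xi$, since a closed chamber meets
$D\eta(p)$ only once. It follows that
\[ \sum_\xi z^{\lambda(\xi)}\leq\prod_C(1+z^{m_C})\leq(1+z)^\Sigma, \]
and hence
\[ P_M(z)=\sum_\xi\bigl(z^{\lambda(\xi)}+z^{n-\lambda(\xi)}\bigr)
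\leq(1+z^{n-\Sigma})(1+z)^\Sigma\leq(1+z)^n. \]
\EPf

\end{document}
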